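# The Cheapest Barrier in a Reaction-Diffusion Model for Criminal Activity

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the prevention of an invasion in the bistable model for criminal activity of Berestycki, Rodríguez and Ryzhik. They removed the payoff of crime on one or two intervals, called gaps. We allow any measurable reduction of the payoff. First, for the whole range of parameters in which the bistable wave invades, we determine the minimum amount of resources that blocks it, and we prove that the optimal allocation is unique up to translation. The proof reduces the problem to a strictly convex one for monotone functions. Second, we give a necessary and sufficient condition for a single gap to be optimal. When it fails, two gaps are cheaper than one, and splitting can divide the cost by an arbitrarily large factor. These results also correct the earlier characterization of the critical length and the claim that splitting never helps. Finally, we prove a sharp lower bound for periodic barriers in every dimension. It shows that the flat gap is the unique optimal barrier for a threshold response.

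## 1 Introduction

Reaction-diffusion systems describe how a region of high criminal activity can spread, and they allow one to ask what it costs to contain it. Berestycki, Rodríguez and Ryzhik [6] posed this question for a model of Berestycki and Nadal [5]. We write their system as

$$s_t=\Delta s-s+\alpha\,(1-h)\,u,\qquad u_t=g(s)-u. \tag{1}$$

Here $s$ is the propensity to commit a crime, $u$ is the moving average of crime, and $\alpha$ is the payoff. The response of the population is

$$g(s)=1-e^{-\beta(s-\theta)_+},\qquad \alpha g(1)=1, \tag{2}$$

where the threshold $\theta>0$ measures its aversion to crime. The function $h$, with values in $[0,1]$, is the fraction of the payoff removed at each place. Its integral is the amount of resources spent.

The main theorem of [6, Theorem 4] concerns the gap $h=\mathbf 1_{(0,L)}$ on the line. It gives a critical length that separates blocking from propagation. We consider three questions that go beyond it. First, we find the cheapest blocking allocation among all measurable $h$. Second, we decide exactly when this allocation is a single gap. It always is when $\alpha\beta\ge10$, and it never is when $\alpha\beta\le2$. Finally, we bound the cost of barriers in $\mathbb R^n$ that need not be planar.

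Earlier work on the gap problem includes that of Lewis and Keener [9], who computed the critical length of one gap for a scalar equation by a phase plane method and tied it to a limit point bifurcation. Theorem 2 below is in the same spirit. Several gaps were considered in [10], and moving gaps in [2].

The closest optimization results concern a scalar equation with an added removal term. Bressan, Chiri and Salehi [8] minimized the integral of an unbounded removal rate by means of Stokes' formula, and our curve (16) is the analogue of their singular arc. Bianchini and Trifone [7] proved uniqueness and necessary and sufficient optimality conditions for that problem. Almeida, Léculier, Nadin and Privat [1] described the best removal in a prescribed region. In (1) the control acts instead on a nonlinear production term, and it saturates at $h=1$. Our method is a change of variables that makes the problem convex and also handles non-monotone steady states. For blocking by impermeable walls with holes in $\mathbb R^n$, see [4].

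*Outline:* Section 2 states the results. Section 3 solves the optimization problem on the line, and Section 4 applies the solution to gaps. Section 5 treats higher dimensions, and Section 6 is a discussion. A computation specific to (2) is in the appendix.

## 2 Main results

### 2.1 Definitions, Notation, and Preliminaries

Set

$$q=\alpha g,\quad f(s)=q(s)-s,\quad Q(s)=\int_0^s q,\quad F(s)=Q(s)-\frac{s^2}2,\quad m=F(1).$$

Unless stated otherwise we assume only the following.

**(H)** The function $q$ is continuous, vanishes for $s\le\theta$, and is $C^2$ on $[\theta,1]$ with $q'>0\ge q''$ there. Moreover $0<\theta<1$, $q(1)=1$ and $m>0$.

For the response (2), this covers the whole bistable range in which the hotspot invades. By concavity, $f$ has a single zero $a$ in $(0,1)$, and $q'(1)<1$. For $0\le\lambda\le m$ let $b(\lambda)\in(a,1]$ solve $F=\lambda$, and put $b=b(0)$. For $0<s\le1$ we have $F(s)<\lambda$ if and only if $s<b(\lambda)$.

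An *allocation* is a measurable $h:\mathbb R\to[0,1]$ with finite *cost* $\int h$. Allocations that agree a.e. are identified. A *steady state* is a solution $S:\mathbb R\to[0,1]$ of

$$-S''+S=(1-h)\,q(S). \tag{3}$$

Solutions of (1) take values in $[0,1]\times[0,g(1)]$. The system is cooperative, so the comparison principle holds. A solution is *front-like* if its initial data satisfy $\liminf_{x\to-\infty}s_0>a$ and $\liminf_{x\to-\infty}u_0>g(a)$.

**Definition 1** (Blocking and Propagation). The allocation $h$ *blocks* if it has a *barrier*, that is, a steady state with $S(-\infty)=1$ and $S(+\infty)=0$. The waves *propagate* if every front-like solution satisfies

$$\lim_{x\to+\infty}\liminf_{t\to\infty}s(x,t)=1,\qquad \lim_{x\to+\infty}\liminf_{t\to\infty}u(x,t)=g(1).$$

The two properties exclude each other, since a barrier gives a front-like solution. A barrier also stops the entire solutions studied in [6]; see Lemma 1.

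We now introduce the reduced problem. Let

$$\mathcal D=\{(\lambda,k):\ 0\le\lambda\le m,\ -\lambda<k<b(\lambda)^2/2\}.$$

For $(\lambda,k)\in\mathcal D$ define $s\in(\theta,b(\lambda))$, $p>0$ and $\Phi$ by

$$Q(s)=\lambda+k,\qquad p^2=s^2-2k=2(\lambda-F(s)),\qquad \Phi(\lambda,k)=\frac1{q(s)\,p}. \tag{4}$$

Set $\Phi=+\infty$ elsewhere. Then $\Phi:[0,m]\times\mathbb R\to(0,\infty]$ is continuous. Finally, let

$$I(k)=\int_0^m\Phi(\lambda,k(\lambda))\,d\lambda,\qquad M=\inf\{I(k):\ k\text{ nondecreasing}\}, \tag{5}$$

and

$$H=\frac{3f}{2q}+\frac{f'}{2q'}-\frac{fq''}{2(q')^2}.$$

### 2.2 Summary of Results

#### 2.2.1 Arbitrary Allocations

**Theorem 1** (Optimal Allocation). *There is an allocation $h_*$ of cost $M$ with the following properties.*

(i) *It blocks, with a decreasing barrier $S_*$.*

(ii) *If $\int h\le M$ and $h$ is not a translate of $h_*$, then the waves propagate.*

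(iii) *It vanishes outside a bounded interval. At almost every point of that interval, $h_*=1$ or $h_*=H(S_*)>0$. For the response (2), the set $\{h_*=1\}$ is a single interval, possibly empty.*

#### 2.2.2 Gaps

For $0\le c\le b^2/2$ define $s_1,s_2\in[\theta,1)$ by $Q(s_1)=c$ and $Q(s_2)=c+m$. Put $p_i=\sqrt{s_i^2-2c}$ and

$$\ell(c)=\log\frac{s_2+p_2}{s_1+p_1},\qquad R(s,c)=\frac{s-2c/q(s)}{\sqrt{s^2-2c}}.$$

Let $L_N$ be the infimum of the costs of blocking allocations that are indicators of at most $N$ intervals.

**Theorem 2** (Critical Length). *The equation $R(s_1,c)=R(s_2,c)$ has exactly one root $c_0\in(0,b^2/2)$, and*

$$L_1=\ell(c_0)=\min\ell<\ell(b^2/2).$$

*A gap of length $L$ blocks if $L\ge L_1$, and the waves propagate if $L<L_1$.*

In [6, Theorem 4] the critical length is identified by the conditions $S(L)=b$, $S'(L)=0$. These give $S=b\cosh(L-x)$ in the gap and $L=\ell(b^2/2)$. That length is therefore sufficient, but it is never minimal. The discrepancy comes from the end of the proof of [6, Lemma 5], where every steady state is taken to lie above a given subsolution.

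**Theorem 3** (Splitting Resources). *Let $s_i,p_i$ correspond to $c_0$, and consider the condition*

$$R(s,c_0)\ge R(s_1,c_0)\quad\text{for all }s\in[s_1,s_2]. \tag{6}$$

(i) *If (6) holds, then $h_*$ is a single gap and $M=L_1$.*

(ii) *If (6) fails, then $L_2<L_1$, and there is $C$ such that $C^{-1}N^{-2}\le L_N-M\le CN^{-2}$ for all $N$.*

(iii) *For the response (2), condition (6) is equivalent to*

$$q'(s_1)p_1^2\ge q(s_1)f(s_1)\quad\text{and}\quad q'(s_2)p_2^2\le q(s_2)f(s_2). \tag{7}$$

*It holds if $\alpha\beta\ge10$. It fails if $\alpha\beta\le2$, and in that case $h_*<1$ and*

$$M=\int_{\sigma(0)}^{\sigma(m)}H\sqrt{\frac{q'}{qf}}\;ds, \tag{8}$$

*where $\sigma(\lambda)$ is the unique solution in $(a,1)$ of $F+qf/(2q')=\lambda$.*

Thus the conclusion of [6, Proposition 1], that two gaps never improve on one, holds exactly when (6) does.

#### 2.2.3 Higher Dimensions

Let $\mathbb T$ be a flat torus of dimension $n-1$, of any size, with normalized measure $dy$. An allocation $h(x,y)$ on $\mathbb R\times\mathbb T$ has cost $\iint h\,dx\,dy$, the cost per unit area of wall. A barrier is a solution $0\le S\le1$ of $-\Delta S+S=(1-h)q(S)$ that tends uniformly to $1$ as $x\to-\infty$ and to $0$ as $x\to+\infty$. Let $M_n$ be the infimum of the costs of blocking allocations over all such tori. Under (H) we have $M_n\le M_1=M$.

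The next theorem does not require (H).

**Theorem 4** (Sharp Bound in Every Dimension). *Let $q(s)=\nu([0,s))$, where $\nu$ is a probability measure on $(0,1)$, and suppose $m>0$. Then, for every $n$,*

$$M_n\ge\log\frac1{1-2m}.$$

*For the threshold response $q=\mathbf 1_{\{s>\theta\}}$ with $0<\theta<1/2$, equality holds. The only optimal allocations are then the flat gaps of width $\log\frac1{2\theta}$.*

For the response (2), planar barriers are asymptotically optimal in two regimes.

**Theorem 5** (Steep Response and Low Threshold). *Assume (2) and (H), and let $n\ge1$.*

(i) *We have* $\ \log\dfrac1{2\theta+2/\beta}\le M_n\le M\le L_1\le\log\dfrac1{2\theta}$.

(ii) *Fix $\beta$ and put $A_0=\beta/(1-e^{-\beta})$. As $\theta\to0$,*

$$\frac{L_1}{\log(1/\theta)}\to1,\qquad \frac{M_n}{\log(1/\theta)}\to\mu:=\begin{cases}2\sqrt{A_0-1}/A_0,&A_0<2,\\ 1,&A_0\ge2.\end{cases}$$

Since $\mu\to0$ as $\beta\to0$, the ratio $L_1/M$ is unbounded over the parameters of the model.

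## 3 The Optimal Allocation

### 3.1 From the Dynamics to Steady States

**Lemma 1.** *Let $h$ be an allocation.*

(i) *For every front-like solution there is a steady state $S$ with $S(-\infty)=1$ such that $\liminf_{t\to\infty}s\ge S$ and $\liminf_{t\to\infty}u\ge g(S)$.*

(ii) *If $h$ blocks, so does every larger allocation.*

(iii) *Let $S$ be a barrier. If $(s,u)$ is an entire solution and $s\to0$ uniformly on every right half-line as $t\to-\infty$, then $s\le S$ and $u\le g(S)$.*

*Proof.* Put $v=\alpha u$ and let $G_\tau$ be the heat kernel on $\mathbb R$. Then

$$\begin{aligned}s(t)&=e^{-t}G_t*s_0+\int_0^te^{-\tau}G_\tau*\big((1-h)v(t-\tau)\big)\,d\tau,\\ v(t)&=e^{-t}v_0+\int_0^te^{-\tau}q(s(t-\tau))\,d\tau.\end{aligned}\tag{9}$$

(i) The function $G_\tau*h$ vanishes at infinity. By Fatou's lemma, the lower limits of $s$ and $v$ as $x\to-\infty$ form a supersolution of the integral form of $\dot s=v-s$, $\dot v=q(s)-v$. Both start above $a$, so both tend to $1$ as $t\to\infty$.

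Fix $\gamma\in(b,1)$. The solution of $Z''+f(Z)=0$ with $Z(0)=\gamma$ and $Z'(0)=0$ reaches zero on both sides with nonzero slope. Since $h$ is integrable, Gronwall's inequality gives the same property for the solution of (3) with these data at a sufficiently negative point $x_0$. Its two zeros lie within a bounded distance of $x_0$, and between them it stays below $(1+\gamma)/2$. Extend it by zero beyond these zeros to obtain a subsolution $Z$ of (3). At one fixed large time, $(s,v)\ge(Z,q(Z))$ for all sufficiently negative $x_0$. By comparison this persists at later times.

Let $w=\liminf_{t\to\infty}s$. From (9) and Fatou's lemma, $\liminf v\ge q(w)$ and

$$w\ge\mathcal Tw:=\tfrac12e^{-|\cdot|}*\big((1-h)q(w)\big).$$

The map $\mathcal T$ preserves order, and $Z\le\mathcal TZ$. Hence $\mathcal T^jw$ decreases to a steady state $S\le w$ that lies above all these subsolutions. As $\gamma$ is arbitrary, $S(-\infty)=1$.

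(ii) A barrier for $h$ gives a stationary supersolution for any larger allocation. Apply (i) to the solution starting from it.

(iii) Choose $\delta>0$ with $1-\delta>\theta$ and $\gamma:=q'(1-\delta)<1$. Choose $x_0,t_0$ so that $S\ge1-\delta$ for $x\le x_0$, and $s\le\theta$ for $x\ge x_0$, $t\le t_0$. Let $d=\sup_{x\in\mathbb R,\,t\le t_0}(s-S)_+$. Then $q(s)-q(S)\le\gamma d$ for all $x$ and all $t\le t_0$. Sending the initial time in (9) to $-\infty$ gives first $v-q(S)\le\gamma d$ and then $s-S\le\gamma d$ for $t\le t_0$. Hence $d=0$, and comparison covers $t>t_0$. □

### 3.2 Reduction to Monotone Functions

**Lemma 2** (Necessary Resources). *Let $S$ be a steady state with $S(-\infty)=1$ that does not tend to $1$ at $+\infty$. Then there is a nondecreasing $k$ on $(0,m)$ with $I(k)\le\int h$. If $h$ is the indicator of $N$ intervals, then $k$ takes at most $N$ values outside a null set.*

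*Proof.* Set $E=\frac12(S')^2+F(S)$ and $K=\frac12\big(S^2-(S')^2\big)$. These functions are Lipschitz, and

$$E+K=Q(S),\qquad E'=h\,q(S)S',\qquad K'=(1-h)\,q(S)S'. \tag{10}$$

*Step 1 (The range of $E$):* We have $E(-\infty)=m$, and $E(+\infty)$ exists because $h$ is integrable. Suppose $E(+\infty)>0$. Any limit of translates $S(\cdot+x_j)$ with $x_j\to+\infty$ then solves $Z''+f(Z)=0$ with positive energy and values in $[0,1]$. A nonconstant solution with positive energy leaves $[0,1]$, so $Z\equiv1$. This gives $S(+\infty)=1$, a contradiction. Thus $E(+\infty)\le0$, and for $0<\lambda<m$ we may define

$$x(\lambda)=\min\{x:E(x)=\lambda\},\qquad k(\lambda)=K(x(\lambda)).$$

The function $x(\lambda)$ is decreasing. Since $E>\lambda$ to the left of $x(\lambda)$, (10) gives $S'(x(\lambda))\le0$.

*Step 2 (Monotonicity):* Let $\lambda'<\lambda$. If $S'<0$ on $[x(\lambda),x(\lambda')]$, then $k(\lambda')\le k(\lambda)$ by (10). Otherwise let $x_0$ be the first zero of $S'$ in this interval. Then $K(x_0)\le k(\lambda)$ and $F(S(x_0))=E(x_0)\ge\lambda'$. Hence $S(x_0)\ge b(\lambda')\ge S(x(\lambda'))$, and

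$$k(\lambda')\le\tfrac12S(x(\lambda'))^2\le\tfrac12S(x_0)^2=K(x_0)\le k(\lambda).$$

*Step 3 (The cost):* The Lipschitz map $E$ sends to a null set the points where $E'=0$ or where (10) fails. So for a.e. $\lambda$ we have $E'=hq(S)S'\ne0$ at $x(\lambda)$. For these $\lambda$, the point $(\lambda,k(\lambda))$ lies in $\mathcal D$, and $\Phi(\lambda,k(\lambda))$ is the value of $h/|E'|$ at $x(\lambda)$. The area formula gives

$$\int h\ \ge\ \int_0^m\sum_{E(x)=\lambda}\frac{h(x)}{|E'(x)|}\,d\lambda\ \ge\ I(k).$$

If $h$ is the indicator of $N$ intervals, then $x(\lambda)$ lies in one of them for a.e. $\lambda$, and $K$ is constant on each. □

**Lemma 3** (Sufficient Resources). *Let $k$ be nondecreasing on $[0,m]$, with graph in a compact subset of $\mathcal D$. Then there is a compactly supported allocation of cost $I(k)$ that has a decreasing barrier. If $k$ takes $N$ values, this allocation is the indicator of at most $N$ intervals.*

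*Proof.* Define

$$\widehat E(s)=\sup\{\lambda\in[0,m]:\lambda+k(\lambda)\le Q(s)\},\qquad\sup\emptyset=0.$$

This is a nondecreasing, $1$-Lipschitz function of $Q(s)$. It equals $0$ on $[0,\theta]$ and $m$ near $1$. Hence $\widehat E'=\eta q$, where $0\le\eta\le1$ and $\eta=0$ on $[0,\theta]$ and near $1$.

If $\lambda=\widehat E(s)<m$, then $Q(s)\le\lambda+k(\lambda+)<Q(b(\lambda))$, so $s<b(\lambda)$. It follows that $P=\sqrt{2(\widehat E-F)}$ is positive on $(0,1)$. It vanishes linearly at both ends. The equation $S'=-P(S)$ therefore has a solution that decreases from $1$ to $0$ on $\mathbb R$. It satisfies $S''=\eta(S)q(S)-f(S)$, so it is a barrier for $h=\eta(S)$. The cost is

$$\int_0^1\frac{\eta}{P}\,ds=\int_\theta^1\frac{d\widehat E}{qP}=I(k),$$

because $\widehat E^{-1}(\lambda)$ is the single point $Q^{-1}(\lambda+k(\lambda))$ for all but countably many $\lambda$.

For a step function, $\eta=1$ on the image of each step under $\lambda\mapsto Q^{-1}(\lambda+k(\lambda))$, and $\eta=0$ elsewhere. □

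When $k$ is Lipschitz, the construction gives

$$\eta(s)=\frac1{1+k'(\lambda)}\quad\text{at }s=Q^{-1}(\lambda+k(\lambda)),\qquad\eta=0\text{ elsewhere}. \tag{11}$$

### 3.3 Convexity of the Reduced Problem

**Lemma 4** (Convexity). *We have $\Phi_{kk}>0$ in $\mathcal D$.*

*Proof.* At fixed $\lambda$ we have $\partial_k=q^{-1}\partial_s$ and $\partial_sp=-f/p$. With $X=q'/q$ and $Y=f/p^2$, differentiation gives

$$\Phi_k=\frac{Y-X}{q^2p}=\frac{qf-q'p^2}{q^3p^3}, \tag{12}$$

$$q^3p\,\Phi_{kk}=3X^2-3XY+3Y^2+\frac{f'}{p^2}-\frac{q''}q. \tag{13}$$

We claim that

$$f^2+f'p^2\ge0. \tag{14}$$

This is clear if $f'(s)\ge0$. If $f'(s)<0$, concavity and $f(1)=0$ give $f\ge0$ and $f'\le f'(s)$ on $[s,1]$. Therefore

$$f(s)^2=-2\int_s^1ff'\ge2|f'(s)|\,(m-F(s))\ge|f'(s)|\,p^2.$$

By (14), the right side of (13) is at least $3X^2-3XY+2Y^2$, which is positive since $X>0$. □

Consequently $\Phi(\lambda,\cdot)$ has a unique minimizer $\kappa(\lambda)$. It is $C^1$ on $[0,m]$ by the implicit function theorem, and

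$$\Phi_k(\lambda,k)\ \text{has the sign of}\ k-\kappa(\lambda). \tag{15}$$

By (12), $\sigma(\lambda)=Q^{-1}(\lambda+\kappa(\lambda))$ is the unique solution in $(a,1)$ of

$$\mathcal E(s):=F(s)+\frac{q(s)f(s)}{2q'(s)}=\lambda. \tag{16}$$

We have $\mathcal E'=qH$ and $\mathcal E'(\sigma)\sigma'=1$. Since $\mathcal E(a)<0$, uniqueness forces $\mathcal E'(\sigma)\ge0$. Hence

$$H(\sigma)>0,\qquad\sigma'>0,\qquad\kappa'=\frac1{H(\sigma)}-1. \tag{17}$$

Problem (5) is thus an isotonic regression problem. The structure in the next lemma is familiar from that subject [3]. We give the proof because $\Phi$ is singular.

**Lemma 5** (The Minimizer). *Problem (5) has a unique minimizer $k_*$. It is Lipschitz on $[0,m]$, its graph lies in $\mathcal D$, and it is constant on each component of $\{k_*\ne\kappa\}$. For every bounded Borel function $\phi$ and every bounded nondecreasing function $j$,*

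$$\int_0^m\Phi_k(\lambda,k_*)\,\phi(k_*)\,d\lambda=0,\qquad\int_0^m\Phi_k(\lambda,k_*)\,j(\lambda)\,d\lambda\ge0. \tag{18}$$

*Proof.* *Step 1 (Existence):* Constants in $(0,b^2/2)$ have finite $I$, and every competitor with finite $I$ takes values in $[-m,1/2]$. Helly's theorem and Fatou's lemma give a minimizer. It is unique a.e. by Lemma 4.

*Step 2 (Structure):* Use the conventions $k_*(0-)=-\infty$ and $k_*(m+)=+\infty$. Suppose $\lambda_0<m$ and $k_*(\lambda_0+)>\kappa(\lambda_0)$. Take any $c>\kappa(\lambda_0)$ with $k_*(\lambda_0-)\le c\le k_*(\lambda_0+)$. On a short interval to the right of $\lambda_0$ we have $\kappa<c\le k_*$. Replacing $k_*$ by $c$ there preserves monotonicity. By (15), it lowers $I$ unless $k_*=c$ there. Only one $c$ can have this property. So $\lambda_0>0$, and $k_*$ is continuous at $\lambda_0$ and constant just to its right.

Similarly, if $\lambda_0>0$ and $k_*(\lambda_0-)<\kappa(\lambda_0)$, then $\lambda_0<m$, and $k_*$ is continuous at $\lambda_0$ and constant just to its left.

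A jump would fall under one of these two cases. Hence $k_*$ extends continuously to $[0,m]$, with $k_*(0)\le\kappa(0)$, and it is constant on each component of $\{k_*\ne\kappa\}$. It is therefore Lipschitz, because $\kappa$ is.

*Step 3 (The graph lies in $\mathcal D$):* By Step 2, $k_*(\lambda)\le\max_{[0,\lambda]}\kappa<b(\lambda)^2/2$. Finiteness of $I(k_*)$ gives $k_*(0)\ge0$. If $k_*(0)=0$, then $k_*$ vanishes near $0$, since $\kappa(0)>0$. But (12) gives

$$\Phi_k(\lambda,0)\sim-C\lambda^{-3/2}\quad\text{as }\lambda\to0, \tag{19}$$

with $C>0$. By monotone convergence, $\varepsilon\mapsto I(k_*+\varepsilon)$ would have right derivative $-\infty$ at $0$. Hence $k_*(0)>0$.

*Step 4 (Variations):* For Lipschitz $\phi$, the function $k_*+\varepsilon\phi(k_*)$ is nondecreasing when $|\varepsilon|$ is small. This proves the identity in (18) for such $\phi$. The image of the measure $\Phi_k(\lambda,k_*)d\lambda$ under $k_*$ is therefore zero, which gives the identity for Borel $\phi$. The variation $k_*+\varepsilon j$ with $\varepsilon>0$ gives the inequality. □

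For the response (2) we need one more fact, proved in the appendix.

**Lemma 6.** *Assume (2). Then $\{\kappa'<0\}$ is an interval, possibly empty, and $\kappa'$ has at most two zeros. If $\alpha\beta\le2$, then $H<2(\alpha\beta-1)/(\alpha\beta)\le1$ on $(\theta,1]$, so $\kappa'>0$. If $\alpha\beta\ge10$, then $\kappa'<0$ on $[0,m]$.*

In particular, $\kappa$ cannot fall, then rise, and then fall again.

### 3.4 Proof of Theorem 1

*Proof.* (i) Apply Lemma 3 to $k_*$. This defines $h_*$ and $S_*$, with $S_*'=-P(S_*)$.

(ii) Suppose that $\int h\le M$ and that the waves do not propagate. Lemma 1 gives a steady state $S$ to which Lemma 2 applies, so $M\le I(k)\le\int h\le M$. Thus $k=k_*$ a.e. Since $k$ is monotone and $k_*$ is continuous, they agree on all of $(0,m)$.

We claim that $S'<0$ on each interval $[x(\lambda),x(\lambda')]$ with $\lambda'<\lambda$. Otherwise let $x_0$ be the first zero of $S'$ there, and put $\lambda_0=E(x_0)\in[\lambda',\lambda]$. Then $x(\lambda)\le x(\lambda_0)\le x_0$, so

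$$b(\lambda_0)^2/2=K(x_0)\le k_*(\lambda_0).$$

This contradicts Lemma 5 and proves the claim.

Now $S(x(\lambda))=Q^{-1}(\lambda+k_*(\lambda))$ is continuous in $\lambda$. So the points $x(\lambda)$ fill an interval $J$, on which $S'=-P(S)$. After a translation, $S=S_*$ on $J$. Since $q(S)>0$ there, (3) gives $h=h_*$ on $J$. This accounts for the entire cost $M$, so $h=h_*=0$ outside $J$.

(iii) Almost everywhere, $k_*'=0$ on $\{k_*\ne\kappa\}$ and $k_*'=\kappa'$ on $\{k_*=\kappa\}$. The first assertions follow from (11) and (17).

Now assume (2), and put $\Gamma(\lambda)=\int_0^\lambda\Phi_k(\cdot,k_*)$. By (18), $\Gamma\le0$, and $\Gamma$ vanishes at both ends of any maximal nondegenerate interval on which $k_*$ equals a constant $c$. By Lemma 6, $\kappa$ is not constant on that interval. So (15) gives points $\lambda'<\lambda''$ in it with $\kappa(\lambda')>c>\kappa(\lambda'')$. Two such intervals would make $\kappa$ fall, rise and fall, so there is at most one. On it $h_*=1$. Outside it $k_*=\kappa$ and $\kappa'>0$ a.e., so $h_*<1$ a.e. there. □

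## 4 The Gap Problem

### 4.1 A Single Gap

*Proof.* (Theorem 2) For a constant $c\in[0,b^2/2]$,

$$I(c)=\int_{s_1}^{s_2}\frac{ds}{\sqrt{s^2-2c}}=\ell(c),$$

and $I(c)=\infty$ for all other constants. The function $\ell$ is continuous, and it is strictly convex by Lemma 4. Direct differentiation and (12) give $\partial_sR(s,c)=-2c\,q\,\Phi_k$. Hence, for $0<c<b^2/2$,

$$\int_0^\lambda\Phi_k(\cdot,c)=\frac{R(s_1,c)-R(s,c)}{2c},\qquad Q(s)=\lambda+c. \tag{20}$$

At $\lambda=m$ this is $\ell'(c)$. As $c\to0$ we have $\ell'\to-\infty$, by (19). As $c\to b^2/2$ we have $\ell'\to+\infty$, because $p_1\to0$ and $q(b)>b$, while $p_2$ stays positive. So $\ell$ has a unique critical point $c_0$, which is its strict minimum.

By Lemma 3 the gap of length $\ell(c_0)$ blocks, and by Lemma 1 so does every longer gap. Conversely, if the waves do not propagate through a gap of length $L$, then Lemmas 1 and 2 give a constant $c$ with $L\ge I(c)\ge\ell(c_0)$. □

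### 4.2 When Is Splitting Useful?

*Proof.* (Theorem 3) Put $\Gamma_0(\lambda)=\int_0^\lambda\Phi_k(\cdot,c_0)$. It vanishes at $0$ and at $m$. By (20), condition (6) says that $\Gamma_0\le0$.

(i) For nondecreasing $k$ with $I(k)<\infty$, convexity gives

$$I(k)-I(c_0)\ge\int_0^m\Gamma_0'\,(k-c_0)\,d\lambda=-\int\Gamma_0\,dk\ge0.$$

Hence $k_*=c_0$.

(ii) If $\Gamma_0(\lambda)>0$, then $I(c_0-\varepsilon\mathbf 1_{[0,\lambda)})<I(c_0)$ for small $\varepsilon>0$. Lemma 3 gives $L_2<L_1$. It also follows that $k_*$ is not constant.

Divide the range of $k_*$ into $N$ equal intervals, and round $k_*$ down to their left endpoints. This gives a nondecreasing $k_N=\phi(k_*)$ with $N$ values and $|k_N-k_*|\le C/N$. Expand $\Phi$ to second order on the compact set $\{k_*(0)\le k\le k_*(\lambda)\}\subset\mathcal D$. The linear term integrates to zero by (18). Hence $L_N\le I(k_N)\le M+CN^{-2}$.

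For the lower bound, note that $\Phi_{kk}$ has a positive lower bound near the graph of $k_*$. Since $\Phi$ is convex in $k$ and $\mathcal D$ is bounded, there is $\delta>0$ such that

$$\Phi(\lambda,k)\ge\Phi(\lambda,k_*)+\Phi_k(\lambda,k_*)(k-k_*)+\delta(k-k_*)^2\quad\text{in }\mathcal D.$$

Let $k$ come from a blocking union of $N$ intervals by Lemma 2, and let $V$ be the set of its at most $N$ essential values. By (18),

$$I(k)-M\ge\delta\int_0^m\operatorname{dist}(k_*,V)^2\,d\lambda\ge\frac{\delta}{\operatorname{Lip}k_*}\int_{k_*(0)}^{k_*(m)}\operatorname{dist}(v,V)^2\,dv\ge\frac1{CN^2}.$$

(iii) By (12) and (15), condition (7) means $\kappa(0)\ge c_0\ge\kappa(m)$. If $\Gamma_0\le0$, then $\Gamma_0'(0)\le0\le\Gamma_0'(m)$, which is (7). Conversely, suppose that (7) holds and that $\Gamma_0$ is positive somewhere. Then there are $\lambda'<\lambda''$ with $\kappa(\lambda')<c_0<\kappa(\lambda'')$. So $\kappa$ falls, rises and falls, contrary to Lemma 6.

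If $\alpha\beta\ge10$, then $\kappa$ decreases, and $\Gamma_0(m)=0$ forces (7). If $\alpha\beta\le2$, then $\kappa'>0$, so $k_*=\kappa$ and (6) fails. In this case $h_*=H(S_*)<1$ on its support, and the substitution $s=\sigma(\lambda)$ in $I(\kappa)$ gives (8). □

## 5 Barriers in Higher Dimensions

### 5.1 The Sharp Lower Bound

We evaluate the barrier where it first reaches each level along a line, and then consider the lines in pairs.

*Proof.* (Theorem 4) Let $S$ be a barrier for $h$. Put $r(y)=\int h(x,y)\,dx$, and let $\bar r=\int r\,dy$ be the cost.

*Step 1 (Representation):* Let $\mathcal P_\tau(y,y')$ be the heat kernel of $\mathbb T$ with respect to $dy$. Since $S$ is bounded,

$$S(x,y)=\int_0^\infty e^{-\tau}\iint G_\tau(x-x')\,\mathcal P_\tau(y,y')\,\big[(1-h)q(S)\big](x',y')\,dx'dy'd\tau.$$

For $\omega=(t,y)\in(0,1)\times\mathbb T$ let $\xi(\omega)=\min\{x:S(x,y)\le t\}$. This function is finite and lower semicontinuous, and

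$$S(\xi(t,y),y)=t,\qquad q(S(x,y))\ge\int\mathbf 1_{\{x<\xi(t,y)\}}\,d\nu(t).$$

Let $d\pi_\tau=\mathcal P_\tau(y,y')\,d\nu(t)\,dy\,d\nu(t')\,dy'$. This probability measure is symmetric in $(\omega,\omega')$, and both $y$ and $y'$ are uniformly distributed under it. Since $\int t\,d\nu=\frac12-m$, integrating $S(\xi(t,y),y)$ against $d\nu\,dy$ gives

$$\frac12-m\ge\int_0^\infty e^{-\tau}\int V_\tau(\omega,\omega')\,d\pi_\tau\,d\tau, \tag{21}$$

where, writing $\xi=\xi(\omega)$ and $\xi'=\xi(\omega')$,

$$V_\tau(\omega,\omega')=\int_{-\infty}^{\xi'}G_\tau(\xi-x')\,(1-h(x',y'))\,dx'.$$

*Step 2 (Gluing two lines):* Substitute $x'=\xi+z$ in $V_\tau(\omega,\omega')$ and $x'=\xi'-z$ in $V_\tau(\omega',\omega)$. The two ranges of $z$ are complementary, so

$$V_\tau(\omega,\omega')+V_\tau(\omega',\omega)=\int_{\mathbb R}G_\tau(1-\eta)\,dz,\qquad\eta(z)=\begin{cases}h(\xi+z,y'),&z<\xi'-\xi,\\ h(\xi'-z,y),&z>\xi'-\xi.\end{cases}$$

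We have $0\le\eta\le1$ and $\int\eta\le r(y)+r(y')$. Under these constraints, $\int G_\tau\eta$ is largest exactly when $\eta$ is the indicator of the centered interval of length $r(y)+r(y')$. This is the classical bathtub principle. With $\Psi_\tau(\rho)=\int_\rho^\infty G_\tau$ we obtain

$$V_\tau(\omega,\omega')+V_\tau(\omega',\omega)\ge2\Psi_\tau\Big(\frac{r(y)+r(y')}2\Big). \tag{22}$$

The function $\Psi_\tau$ is strictly convex on $[0,\infty)$. By (21), (22), symmetry and Jensen's inequality,

$$\frac12-m\ge\int_0^\infty e^{-\tau}\Psi_\tau(\bar r)\,d\tau=\int_{\bar r}^\infty\tfrac12e^{-z}\,dz=\tfrac12e^{-\bar r}.$$

This is the lower bound.

*Step 3 (Equality):* Let $\nu=\delta_\theta$, so that $1-2m=2\theta$. The function equal to $1-\frac12e^x$ for $x<0$ and to $\frac12e^{-x}$ for $x\ge0$ is a barrier for the gap $0<x<\log\frac1{2\theta}$.

Conversely, suppose $\bar r=\log\frac1{2\theta}$. Since $\mathcal P_\tau>0$, equality in Jensen's inequality gives $r=\bar r$ a.e. Equality in (22) then gives $\eta=\mathbf 1_{(-\bar r,\bar r)}$ for a.e. $(y,y')$. Each of the two pieces of $\eta$ has mass at most $\bar r$, so $\xi'=\xi$. Thus $\xi$ is a.e. constant and $h=1$ on $(\xi-\bar r,\xi)\times\mathbb T$. This accounts for the entire cost. □

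### 5.2 Steep Response and Low Threshold

*Proof.* (Theorem 5) (i) Since $\alpha>1$, we have $\frac12-m=\int_0^1(1-q)\le\theta+1/\beta$. Theorem 4 gives the first inequality. Also $Q(1/2)\ge Q(1)-\frac12=m$. So $s_2\le1/2$ when $c=0$, and $L_1\le\ell(0)=\log(s_2/\theta)\le\log\frac1{2\theta}$.

(ii) Write $A=\alpha\beta$. As $\theta\to0$, $A$ decreases to $A_0>1$ and $m$ has a positive limit. Fix $B$ with $1<B<\min(A_0,2)$. Since $q(s)\ge q'(s)(s-\theta)$ for $s\ge\theta$, there is $D$, independent of $\theta$, such that

$$q(s)\ge Bs\quad\text{for }D\theta\le s\le1/D. \tag{23}$$

*Step 1 (One gap):* Integrating (23) shows that $b=O(\theta)$. For every $c$ we have $\ell(c)\ge\log(s_2/s_1)\ge\log(m/b)$. Together with (i), this gives the limit for $L_1$.

*Step 2 (Lower bound):* Let $S$ be a barrier, lifted periodically to $\mathbb R^n$. Since $|\Delta S|\le AS$, the Harnack inequality and interior gradient estimates give $S>0$ and $|\nabla w|\le C_0$ for $w=\log S$. The constant is independent of small $\theta$, of $h$ and of the torus. Wherever $D\theta\le S\le1/D$,

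$$\Delta w+|\nabla w|^2+B-1\le Bh.$$

Fix $0<\varepsilon<B-1$ and a smooth, compactly supported probability density $\zeta$ on $\mathbb R^{n-1}$ with $C_0\|\nabla\zeta\|_{L^1}\le\varepsilon$. Let $W(x)$ and $\bar h(x)$ be the averages of $w$ and $h$ against $\zeta(\cdot-y_0)$. Averaging over $y_0$ shows that we can choose $y_0$ with $\int\bar h$ at most the cost of $h$. For $n=1$ no averaging is needed.

On the support of the weight, $|w-W|$ is bounded independently of $\theta$. So there is $C$, independent of $\theta$, such that

$$W''+(W')^2+B-1-\varepsilon\le B\bar h\quad\text{wherever }\log\theta+C\le W\le-C.$$

There is an interval on which $W$ stays in this range and crosses it. Integrating over that interval gives

$$B\int\bar h\ge2\sqrt{B-1-\varepsilon}\,\big(\log(1/\theta)-2C\big)-2C_0.$$

Let $\theta\to0$, then $\varepsilon\to0$ and $B\to\min(A_0,2)$. We obtain $\liminf M_n/\log(1/\theta)\ge\mu$.

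*Step 3 (Upper bound):* If $A_0\ge2$, use (i). If $A_0<2$, then $A<2$ for small $\theta$, and (8) and Lemma 6 give

$$M\le\frac{2(A-1)}{\sqrt A}\int_a^1\frac{ds}{\sqrt{qf}}.$$

Fix a small $\delta>0$. The integral over $[\delta,1]$ stays bounded, since $q\ge\delta$ and $f\ge f(\delta)(1-s)$ there. On $[a,\delta]$ we have $qf\ge q'(\delta)f'(\delta)(s-\theta)(s-a)$. Also $a-\theta\ge\theta/A$, because $a=q(a)\le A(a-\theta)$. Hence

$$\int_a^\delta\frac{ds}{\sqrt{qf}}\le\frac{\log(4A/\theta)}{\sqrt{q'(\delta)f'(\delta)}}.$$

Letting $\theta\to0$ and then $\delta\to0$ gives $\limsup M/\log(1/\theta)\le\mu$. Since $M_n\le M$, the proof is complete. □

## 6 Discussion

On the line, the minimum amount of resources is the value of the convex problem (5), and there is only one way to spend it. The best strategy depends on the product of the payoff and the steepness of the response. When $\alpha\beta$ is large, all resources should go into one gap. When it is small, the payoff should be lowered only partly, and a single gap can be worse by any factor. In between, the two inequalities (7) decide whether a single gap is optimal.

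In higher dimensions our answer is exact only for the threshold response. For the response (2), Theorem 5 gives $M-M_n\le\log(1+1/(\beta\theta))$, and $M_n/M\to1$ as $\theta\to0$. We have not proved that $M_n=M$ for fixed finite $\beta$ and $n\ge2$, and we leave this question open.

## A Proof of Lemma 6

Put $A=\alpha\beta$, $T=\beta\theta$ and $z=\beta(s-\theta)>0$. Then $q'=Ae^{-z}=A-\beta q$ and $q''=-\beta q'$, so

$$2AH=3A-3\,\frac{T+z}{1-e^{-z}}+(A-1-T-z)e^z. \tag{24}$$

*Step 1 (The shape of $H$):* Differentiation gives

$$2Ae^{-z}H_z=\frac{3T}{(e^z-1)^2}+A-2-T-\Big[z+3\,\frac{e^z-1-z}{(e^z-1)^2}\Big].$$

With $v=e^z$, the $z$-derivative of the bracket is $\chi(v)/(v-1)^3$, where

$$\chi(v)=(v-1)^3+3(1-v^2)+6v\log v.$$

We have $\chi(1)=\chi'(1)=0$ and $\chi''=6(v-1)^2/v$, so the bracket increases. Thus $e^{-z}H_z$ is strictly decreasing. It follows that $\{H>1\}$ is an interval and that $H=1$ at no more than two points. Now (17) gives the first assertion.

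*Step 2 (The case $A\le2$):* In (24) we have $T+z>1-e^{-z}$ and $(A-1-z)e^z\le A-1$. Hence $2AH<4(A-1)$.

*Step 3 (The case $A\ge10$):* Suppose that $H\le1$ at $s=\sigma(\lambda)$ for some $\lambda\in[0,m]$. Put $d=q'(s)\in(0,A)$ and $\rho=f(s)/q(s)\in(0,1)$. Then $p^2=q^2\rho/d$ and $2H=1+(\rho(A+2d)-1)/d$. We obtain three inequalities:

$$\rho\le\frac{d+1}{A+2d},\qquad\rho\ge\frac1d-1,\qquad(1-\rho)^2\le\frac\rho d+J(A,d). \tag{25}$$

The first is $H\le1$, and the second is (14). The third is $\lambda\ge0$, that is, $p^2\ge s^2-2Q$, with

$$J(A,d)=\frac{2Q}{q^2}=\int_0^1\frac{2v\,dv}{A(1-v)+d\cdot v}=\frac{2\big(A\log(A/d)-A+d\big)}{(A-d)^2}.$$

The function $J$ decreases in both arguments, and $J(10,6/7)<0.37$ and $J(10,2)<0.26$.

If $d\le1$, the first inequality in (25) gives $\rho\le1/6$, and the second then gives $d\ge6/7$. Two cases remain.

- If $6/7\le d\le2$, the first inequality gives $\rho\le3/14$ and $\rho/d<0.19$. The left side of the third then exceeds $0.61$, while its right side is below $0.56$.
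- If $2\le d<A$, the first inequality gives $\rho\le11/30$ and $\rho/d<0.11$. The left side of the third then exceeds $0.40$, while its right side is below $0.37$.

Both cases are impossible. So $H(\sigma)>1$, and $\kappa'<0$ on $[0,m]$ by (17). □
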